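\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A sharp threshold for the linear stability of multi-peaked states of DNLS in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear stability of multi-peaked stationary states of the discrete nonlinear Schr\"odinger (DNLS) equation on $\Z^d$ is analyzed for any number, arrangement and signs of the peaks. It is proved that no real state has an oscillatory instability when its frequency, in units of the coupling, satisfies $|\omega_0|\ge 14d$. In this range the unstable eigenvalues are counted exactly by a weighted Laplacian on the peaks. The constant $14d$ is optimal in every dimension: cubes of alternating peaks are stable for $|\omega_0|\ge14d$, while at each frequency with $12d\le|\omega_0|<14d$ all sufficiently large cubes are unstable. Moreover, for $|\omega_0|\ge 14d$ every finite set of sites carries a stable, possibly complex, state. The eigenvalue of the double-peaked states is obtained uniformly in their separation, which corrects a known two-dimensional formula, and a spanning tree rule is derived for general arrangements.
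\end{abstract}

\section{Introduction}

The DNLS equation is a basic model of localization in waveguide arrays, in condensates held in optical lattices, and in polaron problems \cite{book}. On the lattice $\Z^d$, with unit coupling, it reads
\be \label{dnls}
i\frac{d\Psi_n}{dt}=-(A\Psi)_n+\chi|\Psi_n|^2\Psi_n,\qquad (A\Psi)_n=\sum_\delta\Psi_{n+\delta},
\ee
where $n+\delta$ runs over the $2d$ neighbors of $n$. We write $|n|=\sum_i|n_i|$, and $\|\cdot\|$ is the $\ell^2$ norm. The substitution $\Psi_n\to(-1)^{|n|}\overline{\Psi}_n$ reverses the sign of $\chi$, so only $\chi<0$ is considered.

\subsection{Stationary solutions and their stability}

A stationary state has the form $\Psi_n=\sqrt{\omega_0/\chi}\,\phi_n e^{-i\omega_0t}$ with $\omega_0<0$. Its profile satisfies
\be \label{stat}
(1-|\phi_n|^2)\phi_n=\epsilon(A\phi)_n,\qquad \epsilon=\frac1{|\omega_0|}.
\ee
The state has unit norm when $|\chi|=|\omega_0|\,\|\phi\|^2$. It is convenient to use the parameter
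\[
\eta=\|\epsilon A\|=\frac{2d}{|\omega_0|}.
\]
In the anti-continuous limit $\epsilon=0$ any finite set of sites can be excited with amplitudes $\pm1$, and these solutions persist for small $\epsilon$ \cite{MA,ABK}.

Kalosakas \cite{K} examined such states in one and two dimensions. For two peaks and $|\chi|\gg1$ he derived, by a tight-binding approximation, the structure of the stability spectrum. Besides the bands and the eigenvalue zero there is one discrete pair, which is unstable for the symmetric state and stable for the antisymmetric one. He located numerically the oscillatory instability that appears when the stable pair meets the band. The same mechanism is known for dark solitons and standing waves \cite{JK,MJKA}.

The closest rigorous result is due to Pelinovsky, Kevrekidis and Frantzeskakis \cite{PKF1}. For a given configuration in 1D and sufficiently small $\epsilon$, they proved that the number of unstable pairs equals the number of consecutive in-phase pairs of peaks (see also \cite{KKM}). Parker, Kevrekidis and Sandstede \cite{PKS} obtained this count for sufficiently distant pulses in 1D. Particular contours have been treated in 2D and 3D \cite{PKF2,LPK}, and internal modes near the anti-continuous limit in \cite{PS1}. Resummed series for two-site states were recently compared with numerics in \cite{TKHK}. In these works the range of stability is either left unspecified or estimated for individual states.

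Here the largest range of strong nonlinearity that is free of oscillatory instabilities for \emph{all} configurations is found exactly, in every dimension. To our knowledge this was not known even in 1D. The states are constructed in section 2 and the main results are stated in section 3. Their consequences in 1D and in higher dimensions follow in sections 4 and 5. The proofs are collected in the Appendix.

\section{A contracting map for the construction of multi-peaked states}

Let $P\subset\Z^d$ be a set of $M$ sites (the peaks), with $1\le M<\infty$, and let $Q=\Z^d\setminus P$. Put
\[
R=\sqrt{1+\eta},\qquad \rho=0.19 .
\]
For phases $\theta=(\theta_p)_{p\in P}$, let $X_\theta$ be the set of sequences with
\[
\phi_p=r_pe^{i\theta_p},\quad 0.89\le r_p\le R\quad(p\in P),\qquad |\phi_n|\le\rho\quad (n\in Q).
\]
In the spirit of the anti-continuous constructions \cite{MA,Aubry}, define $\phi\mapsto\phi'\in X_\theta$ by
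\be \label{map}
r_p'-r_p'^3=\epsilon\re\big(e^{-i\theta_p}(A\phi)_p\big),\qquad
(1-|\phi'_n|^2)\phi'_n=\epsilon(A\phi)_n\quad(n\in Q).
\ee

\begin{lemma} \label{exist}
For $\eta\le1/6$, i.e.\ $|\omega_0|\ge12d$, the map (\ref{map}) is well defined and contracts the supremum distance by a factor $1/5$. Its fixed point $\phi(\theta)\in\ell^2$ depends smoothly on $\theta$ and $\epsilon$. It satisfies $r_p<R$ on $P$, and
\be \label{tail}
(1-\rho^2)|\phi_n|\le\epsilon\sum_\delta|\phi_{n+\delta}|,\qquad
|\phi_n|\le R\,5^{-\dist(n,P)}\qquad(n\in Q).
\ee
\end{lemma}

If all $\theta_p$ are $0$ or $\pi$, the fixed point is real and solves (\ref{stat}). It is the continuation of the anti-continuous solution with these peaks and signs, and it will be called a \emph{real state}. Two peaks are \emph{in phase} if their signs agree.

\section{Structure of the linear stability spectrum}

\subsection{Real states}

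Add to $\phi$ a small perturbation $ue^{-i\omega t}+\bar ve^{i\bar\omega t}$ and put $\Omega=\omega/|\omega_0|$. The linearized equation for $z=(u,v)$ is $\Sigma\cL z=\Omega z$, where
\be \label{lin}
\cL=\begin{pmatrix}L_0&-\phi^2\\-\bar\phi^2&L_0\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
L_0=1-2|\phi|^2-\epsilon A .
\ee
As in \cite{K}, a state is called \emph{linearly stable} if the spectrum of $\Sigma\cL$ is real. An instability is \emph{oscillatory} if $\Omega^2$ is not real. The essential spectrum consists of the two bands $\pm[1-\eta,1+\eta]$.

For real $\phi$, the variables $a=u+v$ and $b=u-v$ give
\be \label{ab}
L_+a=\Omega b,\quad L_-b=\Omega a,\qquad L_+=1-3\phi^2-\epsilon A,\quad L_-=1-\phi^2-\epsilon A .
\ee
The stability spectrum then consists of the numbers $\Omega=\pm\sqrt s$, with $s$ in the spectrum of $L_+L_-$.

The interaction of two distinct peaks is measured by
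\be \label{w}
w_{pq}=\sum_{\gamma}\epsilon^{|\gamma|}\prod_{n\in\gamma^\circ}\frac1{1-\phi_n^2}\ \ge0 .
\ee
The sum is over the lattice walks $\gamma$ from $p$ to $q$ whose intermediate sites $\gamma^\circ$, listed with repetitions, all lie in $Q$; $|\gamma|$ is the number of steps. Let $D$ be the symmetric $M\times M$ matrix defined by
\be \label{D}
\langle y,Dy\rangle=\sum_{\{p,q\}\subset P}w_{pq}\,\phi_p\phi_q\,(x_p-x_q)^2,\qquad y_p=\phi_px_p .
\ee

\begin{theorem} \label{main}
Let $d\ge1$ and $|\omega_0|\ge14d$. For every real state, with any number $M$ of peaks, any positions and any signs, the following hold.
\begin{itemize}
\item[(i)] $L_+L_-$ is similar to a self-adjoint operator. In particular there is no oscillatory instability.
\item[(ii)] Its spectrum below $(1-\eta)^2$ consists of exactly $M$ eigenvalues $s_1\le\dots\le s_M$. The numbers of negative, zero and positive $s_j$ equal the numbers of positive, zero and negative eigenvalues of $D$, respectively. Hence the number $N_u$ of unstable pairs is the number of positive eigenvalues of $D$, and the state is linearly stable if and only if $D\le0$.
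\item[(iii)] If $\mu_1\ge\dots\ge\mu_M$ are the eigenvalues of $D$, then $s_j=-2\mu_j(1+O(\eta))$ as $\eta\to0$, uniformly in $j$, $d$, $P$ and the signs.
\end{itemize}
\end{theorem}

No nondegeneracy is assumed. Part (iii) is a uniform version of \cite[Lemma 3.1]{PKF1}. Its error is relative, so it also resolves the exponentially small eigenvalues produced by distant peaks.

\subsection{Optimality of the threshold}

The \emph{checkerboard state} of side $\ell\ge2$ is the real state with $P=\{1,\dots,\ell\}^d$ and signs $(-1)^{|p|}$. For $\ell=2$ it is the twisted mode in 1D, and the smallest antisymmetric quadruplet of \cite{K} in 2D.

\begin{theorem} \label{sharp}
Let $d\ge1$. For $|\omega_0|\ge14d$ all checkerboard states are linearly stable. For each $\omega_0$ with $12d\le|\omega_0|<14d$, every checkerboard state of sufficiently large side has an oscillatory instability.
\end{theorem}

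The value of the threshold has a simple origin. The oscillations of the infinite checkerboard fill the interval $0\le\Omega^2\le4\eta(1+2\eta)$, while the band of the empty lattice starts at $\Omega^2=(1-\eta)^2$. These two edges meet at $\eta=1/7$, because
\be \label{edge}
4\eta(1+2\eta)-(1-\eta)^2=(7\eta-1)(\eta+1).
\ee
Theorem \ref{main} shows that no arrangement of peaks and holes produces an earlier collision. Theorem \ref{sharp} shows that the overlap does destabilize finite clusters.

The range can also be expressed through $\chi$. At $\eta=1/7$, Eq.~(\ref{tail}) gives $\|\phi|_Q\|\le0.15\|\phi\|$, so $\|\phi\|^2\le1.2M$. By continuity, each $|\chi|\ge17dM$ is attained by a state of unit norm with $|\omega_0|\ge14d$, on every real $M$-peaked branch.

\subsection{Complex states}

Some sets of peaks have no stable choice of signs (see section 5.2). This obstruction disappears when the phases are free.

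\begin{theorem} \label{every}
Let $d\ge1$ and $|\omega_0|\ge14d$. For every finite nonempty $P\subset\Z^d$ there are phases $\theta$ such that $\phi(\theta)$ solves (\ref{stat}) and is linearly stable.
\end{theorem}

The phases are chosen to maximize an effective action. This idea comes from \cite{Aubry,AMS}. What is new is the explicit range, which is independent of $P$ and covers degenerate maxima.

\section{Multi-peaked solutions in 1D}

On a chain a walk cannot bypass a peak, so $w_{pq}>0$ exactly when $p$ and $q$ are consecutive peaks. The $M-1$ differences that appear in (\ref{D}) are then independent variables. Theorems \ref{main} and \ref{sharp} therefore give the optimal uniform form of \cite[Theorem 3.6]{PKF1}.

\begin{corollary}
For $d=1$ and $|\omega_0|\ge14$, the number of unstable pairs of a real state equals the number of consecutive in-phase pairs of peaks, whatever the number of peaks and their separations. The state is linearly stable if and only if its signs alternate. This statement is false if $14$ is replaced by any smaller number.
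\end{corollary}

\section{Multi-peaked solutions in two and higher dimensions}

\subsection{Double-peaked solutions}

Let $G(n)=\big[(1-\epsilon A)^{-1}\big]_{0n}$ be the lattice Green function.

\begin{corollary} \label{double}
Let $d\ge1$ and $|\omega_0|\ge14d$, and consider two peaks separated by any vector $S\ne0$. The symmetric state has exactly one unstable pair $\omega=\pm i\lambda$. The antisymmetric state is linearly stable and has exactly one nonzero pair $\omega=\pm\lambda$ between the bands. In both cases
\be \label{green}
\lambda=2|\omega_0|\sqrt{G(S)}\;\big(1+O(\eta)\big)
\ee
as $\eta\to0$, uniformly in $S$ and $d$. For fixed $S$ and $d$, and unit norm,
\be \label{multi}
\lambda=\sqrt{\frac{|S|!}{|S_1|!\cdots|S_d|!}}\;\,2^{|S|/2}\,|\chi|^{1-|S|/2}\,\big(1+O(|\chi|^{-1})\big).
\ee
\end{corollary}

This proves the 1D formula of \cite{K} and the stability pattern anticipated there for 3D. In 2D the number under the square root is $\binom{S_x+S_y}{S_x}$, while \cite{K} gives $1+S_xS_y$. The two agree only when $\min(S_x,S_y)\le1$. The correct value is $6$ instead of $5$ for $S=(2,2)$, and $20$ instead of $10$ for $S=(3,3)$.

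\subsection{Arbitrary arrangements of peaks}

Join every two peaks $p,q$ by an edge of length $|p-q|$. A \emph{minimum spanning tree} is a spanning tree of this graph with the least total length. Let $N_{\min}$ and $N_{\max}$ be the smallest and the largest number of in-phase edges in such a tree.

\begin{corollary} \label{tree}
For given peaks and signs and all sufficiently large $|\omega_0|$,
\[
N_{\min}\le N_u\le N_{\max}.
\]
If the minimum spanning tree is unique, then $N_u$ is the number of its in-phase edges. In that case exactly one sign pattern, up to an overall sign, is linearly stable.
\end{corollary}

Thus the minimum spanning tree plays the role that the order of the peaks plays on a chain. Related ideas are the tail-to-tail interactions in Klein--Gordon chains \cite{PS2} and the index bounds for signed Laplacians \cite{BD}. For the symmetric, antisymmetric and mixed quadruplets on a square, the rule gives $N_u=3$, $N_u=0$ and $1\le N_u\le2$. The numerical counts reported in \cite{K} are $3$, $0$ and $2$.

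As an example of frustration, take $P=\{(0,0),(3,1),(1,3)\}$. To leading order the three weights are $4\epsilon^4$, $4\epsilon^4$ and $6\epsilon^4$. Any choice of signs contains an in-phase pair. Taking $x=1,-1$ on this pair and $x=0$ on the third peak makes (\ref{D}) at least $(16-10+o(1))\epsilon^4>0$. Hence all real states on $P$ are unstable for large $|\omega_0|$, and the state of Theorem \ref{every} has nontrivial relative phases.

\section{Conclusions}

For $|\omega_0|\ge14d$ the stability problem of every real multi-peaked state of DNLS is equivalent to a self-adjoint one, and its unstable eigenvalues are counted by the matrix $D$. Large checkerboard states show that this range cannot be extended in any dimension. In the same range every finite set of sites supports a linearly stable state.

The threshold is optimal for the family of all real states. An individual state may remain stable further, as the double-peaked states computed in \cite{K} do. No optimality is claimed for Theorem \ref{every}. All results concern linear stability, and modes of negative energy may still cause slow nonlinear instabilities \cite{KPS}.

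\section*{Appendix A}

\subsection*{A.1 The stationary states: proof of Lemma \ref{exist}}

The right-hand sides of (\ref{map}) have modulus at most $\eta R<0.181$. The function $\zeta\mapsto(1-|\zeta|^2)\zeta$ maps the disc $|\zeta|\le\rho$ bijectively onto the disc of radius $\rho-\rho^3>0.183$. The singular values of its derivative are at least $1-3\rho^2>0.89$. On $[0.89,R]$ the function $r-r^3$ decreases from a value above $0.185$ to $-\eta R$, with slope below $-1.37$. Hence the map is well defined, and its Lipschitz constant is at most $\eta/0.89<1/5$.

The first inequality in (\ref{tail}) follows from the equation on $Q$. Iterating it gives the second, since $\eta/(1-\rho^2)<1/5$. If $r_p=R$, then (\ref{map}) forces all neighbors of $p$ to have modulus $R$. This property would spread over the whole lattice, although $P$ is finite. Thus $r_p<R$, and the fixed point is interior to $X_\theta$.

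The derivative of the fixed point equations with respect to $(r,\phi|_Q)$ is an on-site operator with singular values above $0.89$, plus a term of norm at most $1/6$. It is invertible on $\ell^2$, and the implicit function theorem gives smoothness. \qed

\subsection*{A.2 A positivity estimate at the band edge}

Theorems \ref{main} and \ref{every} rest on the following estimate.

\begin{lemma} \label{gap}
Let $\eta\le1/7$ and $\phi=\phi(\theta)$. Let $V$ be the subspace of codimension $M$ given by
\[
v_p=-2e^{-2i\theta_p}u_p\qquad(p\in P).
\]
For all sufficiently small $\beta>0$ and $\Omega_*=1-\eta-\beta$,
\be \label{pos}
\langle z,(\cL-\Omega_*\Sigma)z\rangle\ge\beta\|z\|^2\qquad(z\in V).
\ee
The same bound holds for $\cL+\Omega_*\Sigma$ on the subspace $\{(\bar v,\bar u):(u,v)\in V\}$.
\end{lemma}

\begin{proof}
Summation by parts gives
\be \label{form}
\langle z,(\cL-(1-\eta)\Sigma)z\rangle
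=\epsilon\sum_{\langle nm\rangle}\big(|u_n-u_m|^2+|v_n-v_m|^2\big)+\sum_nq_n ,
\ee
where $\langle nm\rangle$ runs over the bonds and
\[
q_n=2(1-\eta)|v_n|^2-2|\phi_n|^2\big(|u_n|^2+|v_n|^2\big)-2\re(\phi_n^2\bar u_nv_n).
\]
Let $z\in V$. At a peak,
\[
q_p=\big[2(1-\eta)-\tfrac32r_p^2\big]|v_p|^2 .
\]
Since $r_p^2<1+\eta$, the bracket is strictly larger than $(1-7\eta)/2\ge0$. At a site $n\in Q$, the inequality $2|u_nv_n|\le0.1|u_n|^2+10|v_n|^2$ gives
\[
q_n\ge\big(\tfrac{12}7-12\rho^2\big)|v_n|^2-2.1|\phi_n|^2|u_n|^2\ge1.28|v_n|^2-2.1|\phi_n|^2|u_n|^2 .
\]
On a bond that joins $p\in P$ to $n\in Q$ we use $|v_p|=2|u_p|$:
\[
|u_n-u_p|^2+|v_n-v_p|^2\ge\tfrac15\big(2|u_n|-|v_n|\big)^2\ge\tfrac35\big(|u_n|^2-|v_n|^2\big).
\]
Drop the bonds inside $P$, and drop the $v$-terms on the bonds inside $Q$. Let $\nu_n$ be the number of peaks adjacent to $n$. Since $1.28-\frac35\eta>1$, the form (\ref{form}) is at least $\kappa\|v\|^2+J(u)$ for some $\kappa>0$, where
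\[
J(u)=\epsilon\sum_{\langle nm\rangle\subset Q}|u_n-u_m|^2+\sum_{n\in Q}\big(\tfrac35\epsilon\nu_n-2.1|\phi_n|^2\big)|u_n|^2 .
\]

To show that $J\ge0$ we use the positive function $h_n=1-|\phi_n|/2$ on $Q$. Write $\sum'_m$ for the sum over the neighbors of $n$ that lie in $Q$. By (\ref{tail}), $\epsilon\sum'_m|\phi_m|\ge(1-\rho^2)|\phi_n|-\epsilon\nu_nR$. Therefore
\begin{align*}
\epsilon{\sum_m}'(h_n-h_m)+\tfrac35\epsilon\nu_nh_n
&\ge\tfrac12(1-\rho^2-\eta)|\phi_n|+\epsilon\nu_n\big(\tfrac35-\tfrac R2+\tfrac15|\phi_n|\big)\\
&\ge0.41|\phi_n|\ \ge\ 2.1|\phi_n|^2h_n .
\end{align*}
Multiply by $|u_n|^2/h_n$ and sum over $Q$. The elementary inequality
\[
|u_n-u_m|^2\ge(h_n-h_m)\Big(\frac{|u_n|^2}{h_n}-\frac{|u_m|^2}{h_m}\Big)
\]
then gives $J(u)\ge0$.

Replacing $1-\eta$ by $\Omega_*$ adds $\beta(\|u\|^2-\|v\|^2)$ to (\ref{form}). This proves (\ref{pos}) for $\beta\le\kappa/2$. The last assertion holds because $(u,v)\mapsto(\bar v,\bar u)$ preserves the form of $\cL$ and reverses that of $\Sigma$.
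\end{proof}

\subsection*{A.3 Reduction to a self-adjoint problem: proof of Theorem \ref{main}}

For $\eta\le1/6$ the diagonal blocks of $L_+$ satisfy
\be \label{blocks}
-3\le L_+^{PP}\le-1.2,\qquad L_+^{QQ}\ge0.7 .
\ee
Thus $L_+$ is invertible and its negative spectral subspace $\mathcal E$ has dimension $M$. Put
\[
F(s)=L_--sL_+^{-1},\qquad s_*=\Omega_*^2,\qquad F_*=F(s_*).
\]

\emph{(i)} With $a'=a-\Omega_*L_+^{-1}b$, completing the square gives
\[
2\langle z,(\cL-\Omega_*\Sigma)z\rangle=\langle a',L_+a'\rangle+\langle b,F_*b\rangle .
\]
The change of variables $z\mapsto(a',b)$ is bounded and invertible. Given $b\ne0$, the $(M+1)$-dimensional space $\mathcal E\oplus\mathbb Cb$ contains a nonzero element $(a',tb)$ that comes from $V$. Lemma \ref{gap} yields
\[
|t|^2\langle b,F_*b\rangle\ge c\big(\|a'\|^2+|t|^2\|b\|^2\big),
\]
with $c>0$ independent of $b$. Hence $t\neq0$ and $F_*\ge c$. Consequently $L_+L_--s_*=L_+F_*$ is similar to the self-adjoint operator
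\[
K=F_*^{1/2}L_+F_*^{1/2}.
\]

\emph{(ii)} Being congruent to $L_+$, the operator $K$ is invertible and has exactly $M$ negative eigenvalues. So the spectrum of $L_+L_-$ below $s_*$ consists of $M$ eigenvalues. Since $\beta$ is arbitrarily small, the same holds below $(1-\eta)^2$. Next,
\[
F(s)=F_*^{1/2}\big[1-(s-s_*)K^{-1}\big]F_*^{1/2}.
\]
For $s<s_*$ the bracket is at least $1$ on the positive subspace of $K$. Its remaining eigenvalues are $(s_j-s)/(s_j-s_*)$. Therefore
\be \label{count}
\#\{j:s_j>s\}=\text{number of negative eigenvalues of }F(s),\qquad
\#\{j:s_j=s\}=\dim\ker F(s).
\ee

The block $L_-^{QQ}\ge1-\rho^2-\eta$ is positive. For $y$ defined on $P$, let $\hat y$ be its extension by $-(L_-^{QQ})^{-1}L_-^{QP}y$ on $Q$. Every $b$ is uniquely of the form $\hat y+g$ with $g$ supported in $Q$, and
\be \label{schur}
\langle b,L_-b\rangle=\langle y,\tilde Dy\rangle+\langle g,L_-^{QQ}g\rangle,\qquad
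\tilde D=L_-^{PP}-L_-^{PQ}(L_-^{QQ})^{-1}L_-^{QP}.
\ee
Expanding the inverse in powers of the coupling gives $\tilde D_{pq}=-w_{pq}$ for $p\neq q$. The identity $L_-\phi=0$ gives $\tilde D\,\phi|_P=0$. These two properties determine the matrix, so $\tilde D=D$. Now (\ref{count}) at $s=0$ proves (ii).

\emph{(iii)} In this step $C$ denotes absolute constants. By (\ref{stat}), $|\phi_p^2-1|\le C\eta$ on $P$ and $|\phi_n|\le C\eta$ on $Q$. Hence $\|D\|\le C\eta$ and $\|\hat y-y\|\le C\eta\|y\|$. Also, $L_+^{-1}$ is within $C\eta$ of the operator equal to $-\frac12$ on $P$ and to $1$ on $Q$. Thus
\[
\Big|\langle b,L_+^{-1}b\rangle+\tfrac12\|y\|^2-\|g\|^2\Big|\le C\eta\big(\|y\|^2+\|g\|^2\big).
\]
For small $\eta$ and $|s|\le\frac12$, the form of $F(s)$ therefore lies between two forms of the type
\[
\big\langle y,\big(D+\tfrac s2\pm C\eta|s|\big)y\big\rangle+\text{(a positive definite form in $g$)}.
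\]
By (\ref{count}), $\#\{j:s_j>s\}$ lies between the two numbers $\#\{j:\mu_j<-\frac s2\pm C\eta|s|\}$. Taking $s=\pm\frac12$ shows that all $s_j$ lie in $(-\frac12,\frac12]$. Taking $s=s_j$ and $s\uparrow s_j$ gives $|\mu_j+s_j/2|\le C\eta|s_j|$. \qed

\subsection*{A.4 Checkerboard states: proof of Theorem \ref{sharp}}

\emph{Step 1. Stability for $\eta\le1/7$.}
Let $\pi(n)$ be the site of the cube nearest to $n$, and let
\[
\sigma=\max_{p\in P}\sum_{n\in Q,\ \pi(n)=p}|\phi_n|<\infty .
\]
A unit shift sends each fiber of $\pi$ into at most two fibers. Summing (\ref{tail}) over the sites of a fiber that lie in $Q$ gives $(1-\rho^2)\sigma\le2\eta(R+\sigma)$, so $\sigma<1$.

Given $y_p=\phi_px_p$, put $b_n=\phi_nx_{\pi(n)}$. By (\ref{schur}) and $L_-\phi=0$,
\[
\langle y,Dy\rangle\le\langle b,L_-b\rangle=\epsilon\sum_{\langle nm\rangle}\phi_n\phi_m\big(x_{\pi(n)}-x_{\pi(m)}\big)^2 .
\]
A bond with $\pi(n)\ne\pi(m)$ projects onto a parallel bond $\langle pq\rangle$ of the cube. It is either that bond itself or a bond inside $Q$. The total coefficient of $(x_p-x_q)^2$ is therefore at most $\epsilon(-0.89^2+\rho\sigma)<0$. So $D\le0$, and Theorem \ref{main} gives stability.

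\medskip
From now on $1/7<\eta\le1/6$, so $\epsilon\le d\epsilon\le1/12$. Let
\[
I=(1-\eta,\ 1-\eta+0.01)\subset(0.83,\ 0.87).
\]
Step 2 shows that a large cube without oscillatory instability would have an eigenvalue in $I$. Steps 3 and 4 show that no such eigenvalue exists.

\medskip
\emph{Step 2. Eigenvalues forced into the band.}
We use Pontryagin's theorem \cite{Pon}. It states that if a bounded invertible self-adjoint operator $H$ has a negative spectral subspace of finite dimension $M$, then every bounded $T$ with $HT$ self-adjoint has an $M$-dimensional invariant subspace on which $\langle a,Ha\rangle\le0$.

Apply it to $H=L_+$ and $T=L_-L_+$, and call the subspace $\mathcal N$. By (\ref{blocks}), every $a\in\mathcal N$ satisfies
\[
0.7\|a|_Q\|^2\le2\eta\|a|_P\|\,\|a|_Q\|+3\|a|_P\|^2 .
\]
So restriction to $P$ is a bijection of $\mathcal N$ onto $\mathbb C^M$, with an inverse bounded independently of $\ell$. Let $g^p\in\mathcal N$ be equal to $1$ at $p$ and to $0$ at the other peaks. Then
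\[
\operatorname{tr}(T^j|_{\mathcal N})=\sum_{p\in P}(T^jg^p)_p .
\]
For fixed $j$ the terms are uniformly bounded, and they equal $(T^j)_{pp}$ when $\dist(p,Q)>2j$.

The sequence $R(-1)^{|n|}$ solves (\ref{stat}). Iterating the Lipschitz bound of A.1 inside the cube gives $|\phi_p-R(-1)^{|p|}|\le2R\,5^{-\dist(p,Q)}$. The fraction of peaks within any fixed distance of $Q$ tends to zero as $\ell\to\infty$. Hence
\[
\frac1M\operatorname{tr}(T^j|_{\mathcal N})\longrightarrow\int_{[0,2\pi]^d}s(k)^j\,\frac{dk}{(2\pi)^d},
\]
where
\[
s(k)=(\eta+\tau)(2+3\eta+\tau),\qquad \tau=2\epsilon\sum_i\cos k_i .
\]
The range of $s(k)$ is $[0,4\eta(1+2\eta)]$. By (\ref{edge}), its interior meets the open interval $\{\Omega^2:\Omega\in I\}$.

Suppose that the eigenvalues of $T|_{\mathcal N}$ are all real along a sequence $\ell\to\infty$. They are uniformly bounded, so convergence of the moments implies that their distribution converges weakly to that of $s(k)$. For large $\ell$ in this sequence, (\ref{lin}) then has a square summable eigenvector $z=(u,v)$ with $\Omega\in I$.

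\medskip
\emph{Step 3. The eigenvector outside the cube.}
This step is an argument of Rellich type (compare \cite{IM}). Write $n=(m,n')$ with $n'\in\Z^{d-1}$. From here on $z_m=(u_m,v_m)$ denotes the restriction of $z$ to the layer $m$.

Let $t_j$ be the supremum of $|\phi_n|$ over the layers $m\ge\ell+j$. By (\ref{tail}), $(1-\rho^2-\eta)t_j\le\epsilon t_{j-1}$ for $j\ge1$, so
\be \label{tj}
t_j\le R(1.26\,\epsilon)^j .
\ee
The same bound holds on the opposite side of the cube.

Put $f=\phi^2(2u+v)$ and take the Fourier transform in $n'$. The first row of (\ref{lin}) becomes
\be \label{ueq}
Eu_m-u_{m+1}-u_{m-1}=\frac{f_m}\epsilon,\qquad E(k)=\frac{1-\Omega}\epsilon-2\sum_{i=2}^d\cos k_i .
\ee
Since $0<1-\Omega<\eta$, we have $|E|<4d-2$ for all $k$, and $|E|<2$ on a nonempty open set. For $d=1$ there is no variable $k$, and simply $|E|<2$.

Define $c_j$ for $j\in\Z$ by $c_0=0$, $c_1=1$ and $c_{j+1}+c_{j-1}=Ec_j$. By induction $|c_j|\le(4d)^{|j|-1}$, also for $k$ in a small complex neighborhood of the torus. Equations (\ref{tail}) and (\ref{tj}) give $|f_n|\le C_\ell(1.26\epsilon)^{|m|}5^{-|n'|}$, and $4d\cdot1.26\epsilon<1$. Therefore the function
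\[
\Gamma_m(k)=\sum_{j\in\Z}c_jf_{m+j}
\]
is real analytic in $k$.

For almost every $k$ with $|E|<2$, the $c_j$ are bounded and $u_m(k)\to0$ as $|m|\to\infty$. Summation by parts in (\ref{ueq}) then gives $\Gamma_m(k)=0$. By analyticity $\Gamma_m$ vanishes identically. Hence the sequence
\[
\tilde u_m=-\frac1\epsilon\sum_{j\ge1}c_jf_{m+j}=\frac1\epsilon\sum_{j\le-1}c_jf_{m+j}
\]
decays exponentially in both directions. It solves (\ref{ueq}), and $A$ has no square summable eigenvectors, so $u=\tilde u$.

Let $Z=\sup_{m>\ell}\|z_m\|$. For $m\ge\ell$ and $j\ge1$ we have $\|f_{m+j}\|\le\sqrt5\,t_j^2Z$, with $t_j^2\le\frac76(1.6\epsilon^2)^j$. The first series for $\tilde u$ gives
\[
\|u_m\|\le\frac{7\sqrt5}6\,\frac{1.6\,\epsilon}{1-6.4\,d\epsilon^2}\,Z\le0.37Z\qquad(m\ge\ell).
\]
The second row of (\ref{lin}) is $(1+\Omega)v=\epsilon Av+\phi^2(u+2v)$. For $m>\ell$ it gives
\[
1.83\|v_m\|\le\epsilon\|v_\ell\|+(\eta+\sqrt5\,t_1^2)Z,\qquad\text{so}\qquad
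\|v_m\|\le0.046\|v_\ell\|+0.11Z .
\]
Thus $Z\le0.48Z+0.046\|v_\ell\|$, and we conclude that
\be \label{face}
\|z_{\ell+1}\|\le Z\le0.1\|v_\ell\|,\qquad \|u_\ell\|\le0.037\|v_\ell\| .
\ee

\medskip
\emph{Step 4. The eigenvector inside the cube.}
Every peak has at least $d$ neighboring peaks of opposite sign and at most $d$ neighbors in $Q$. So (\ref{stat}) gives $1\le\phi_p^2\le7/6$. With $A'$ the coupling within a layer, (\ref{lin}) reads
\be \label{rec}
\epsilon z_{m-1}=Bz_m-\epsilon A'z_m-\epsilon z_{m+1},\qquad
B=\begin{pmatrix}1-2\phi^2-\Omega&-\phi^2\\-\phi^2&1-2\phi^2+\Omega\end{pmatrix}.
\ee
At each $n'$ choose an orthonormal basis $(e_1,e_2)$ of $\mathbb C^2$, independent of $m$. For $n'\in\{1,\dots,\ell\}^{d-1}$ take $e_1=(2,1)/\sqrt5$ and $e_2=(1,-2)/\sqrt5$. In this basis
\[
B_{11}=1-2.8\phi^2-0.6\Omega,\qquad B_{22}=1-1.2\phi^2+0.6\Omega,\qquad B_{12}=0.6\phi^2-0.8\Omega .
\]
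For the other $n'$ take $e_1=(0,1)$ and $e_2=(1,0)$; there $\phi^2\le\rho^2$. In both cases, for $1\le m\le\ell$,
\[
|B_{11}|\ge1.75,\qquad|B_{22}|\le0.33,\qquad|B_{12}|\le0.1 .
\]

Let $X_m$ and $Y_m$ be the norms of the $e_1$- and $e_2$-components of $z_m$. Consider the property
\be \label{cone}
\|z_{m+1}\|\le\|z_m\|\le2.5X_m .
\ee
It holds for $m=\ell$, because (\ref{face}) gives $X_\ell\ge(1/\sqrt5-0.037)\|v_\ell\|\ge0.41\|v_\ell\|$ and $\|z_\ell\|\le1.001\|v_\ell\|$.

Suppose that it holds for some $m$ with $1\le m\le\ell$. The last two terms of (\ref{rec}) then have total norm at most $\eta\|z_m\|\le0.42X_m$. Hence
\begin{align*}
\epsilon X_{m-1}&\ge(1.75-0.25-0.42)X_m=1.08X_m,\\
\epsilon Y_{m-1}&\le(0.1+0.83+0.42)X_m=1.35X_m .
\end{align*}
It follows that $\|z_{m-1}\|\le2.25X_{m-1}$ and $\|z_{m-1}\|\ge12\cdot1.08X_m\ge5\|z_m\|$. So (\ref{cone}) holds for $m-1$.

By induction, $\|z_{m-1}\|\ge5\|z_m\|$ for $1\le m\le\ell$. Starting from the opposite face gives $\|z_{m+1}\|\ge5\|z_m\|$ in the same range. Thus $\|z_1\|\ge5\|z_2\|\ge25\|z_1\|$, so $z_1=z_2=0$, and (\ref{rec}) gives $z=0$. This contradicts Step 2. Therefore $T$ has a nonreal eigenvalue for all large $\ell$. \qed

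\subsection*{A.5 A stable state on every set: proof of Theorem \ref{every}}

The solutions of (\ref{stat}) are the critical points of
\[
\cS(\phi)=\sum_n\big(|\phi_n|^2-\tfrac12|\phi_n|^4\big)-\epsilon\langle\phi,A\phi\rangle .
\]
The second derivative of $\cS$ in a direction $\xi$ is $\langle z,\cL z\rangle$ with $z=(\xi,\bar\xi)$. By (\ref{map}), $\phi(\theta)$ is critical with respect to $r$ and $\phi|_Q$. Choose $\theta$ to maximize $\cS(\phi(\theta))$ on the torus. Then $\phi=\phi(\theta)$ is critical in all directions.

The Hessian of $\cS$ is nonpositive on the span of the $M$ vectors $\partial\phi/\partial\theta_p$. It is negative on the span of the $M$ radial directions at the peaks, because $1-3r_p^2+\eta<0$. Differentiating $\partial\cS/\partial r_p=0$ with respect to $\theta_q$ shows that these two spans are orthogonal for the Hessian. They are also independent, since $\partial\phi/\partial\theta_p$ is the only one of the $2M$ vectors with a tangential component at $p$. After complexification we obtain a subspace $W$ of dimension $2M$ on which $\cL\le0$.

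Let $\Pi$ be the restriction to a large box of $N\ge2M$ sites containing $P$, and put $\cL_N=\Pi(\cL-\beta_N)\Pi$. Since $W$ is finite dimensional, we can choose $\beta_N>0$ with $\beta_N\to0$ such that $\cL_N$ is negative definite on the $2M$-dimensional space $\Pi W$. For real $\Omega$, let $\alpha_1(\Omega)\le\dots\le\alpha_{2N}(\Omega)$ be the eigenvalues of the Hermitian matrix $\cL_N-\Omega\Sigma$. When $\beta_N<\beta$ they have the following signs:
\begin{itemize}
\item $\alpha_j(0)<0$ for $j\le2M$;
\item $\alpha_j(\pm\Omega_*)>0$ for $j>M$, by Lemma \ref{gap};
\item $\alpha_j(\Omega)<0$ for $j\le N$ and large $|\Omega|$.
\end{itemize}
So the $\alpha_j$ have at least $2M$ zeros in $|\Omega|<\Omega_*$ and at least $2(N-M)$ zeros in $|\Omega|>\Omega_*$. The polynomial $\det(\cL_N-\Omega\Sigma)$ has degree $2N$, and the order of each of its roots is at least the dimension of the kernel. Hence all eigenvalues of $\Sigma\cL_N$ are real.

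It remains to pass to the infinite lattice. Write $\Sigma\cL=T_0+U$, where $T_0=\Sigma(1-\epsilon A)$ is self-adjoint and $U$ is compact. The nonreal spectrum of $\Sigma\cL$ then consists of isolated eigenvalues. Similarly $\Sigma\cL_N=T_N+U_N$, where $T_N$ is self-adjoint, $T_N\to T_0$ strongly and $U_N\to U$ in norm. It follows that
\[
U_N(T_N-\Omega)^{-1}\to U(T_0-\Omega)^{-1}
\]
in norm, locally uniformly off the real axis.

On a small circle around a nonreal eigenvalue of $\Sigma\cL$, the resolvents of $\Sigma\cL_N$ would therefore be uniformly bounded and would converge strongly to the resolvent of $\Sigma\cL$. Their contour integrals vanish, whereas the limiting integral is a nonzero spectral projection. So no such eigenvalue exists. \qed

\subsection*{A.6 Application: double-peaked states and spanning trees}

\emph{Proof of Corollary \ref{double}.}
The reflection $n\mapsto p+q-n$ and uniqueness give $|\phi_p|=|\phi_q|$. The eigenvalues of $D$ are therefore $0$ and $\pm2w_{pq}\neq0$, with the upper sign for the symmetric state. Theorem \ref{main} gives the qualitative statements, together with $\lambda^2=4\omega_0^2w_{pq}(1+O(\eta))$.

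It remains to compare $w_{pq}$ with $G(S)$, which is the sum of $\epsilon^{|\gamma|}$ over all walks from $p$ to $q$. Note that $1\le G(0)\le(1-\eta^2)^{-1}$. Cutting a walk at its last visit to $p$ and at its next visit to $q$ gives
\[
G(S)\le G(0)^2w_{pq}.
\]
Cutting a walk at its first visit to $n$ gives $G(n-p)G(q-n)\le G(0)G(q-p)$ for any three sites. Apply this repeatedly in the expansion of the resolvent in powers of $\phi^2\mathbf 1_Q$:
\[
w_{pq}\le\big[(1-\phi^2\mathbf 1_Q-\epsilon A)^{-1}\big]_{pq}\le G(S)\sum_{j\ge0}\big(G(0)\,\|\phi|_Q\|^2\big)^j .
\]
For two peaks, (\ref{tail}) gives $\|\phi|_Q\|=O(\eta)$. Hence $w_{pq}=G(S)(1+O(\eta^2))$ uniformly in $S$ and $d$, which proves (\ref{green}).

For fixed $S$, counting the shortest walks gives
\[
G(S)=\frac{|S|!}{|S_1|!\cdots|S_d|!}\,\epsilon^{|S|}\big(1+O(\epsilon^2)\big).
\]
Unit norm means $\epsilon=\|\phi\|^2/|\chi|=2|\chi|^{-1}(1+O(\epsilon))$, and (\ref{multi}) follows. \qed

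\medskip
\emph{Proof of Corollary \ref{tree}.}
For every pair of peaks $w_{pq}=O(\epsilon^{|p-q|})$. If $\{p,q\}$ belongs to a minimum spanning tree, no other peak lies on a shortest lattice path from $p$ to $q$, since $\{p,q\}$ would then be the strictly longest side of a triangle. For such edges, therefore, $w_{pq}\ge\epsilon^{|p-q|}$.

Take a minimum spanning tree with $N_{\min}$ in-phase edges. Consider the vectors $x$ that vanish at one fixed peak and are constant across every out-of-phase edge of the tree. They form a space of dimension $N_{\min}$, whose coordinates are the differences $\xi_e$ across the in-phase tree edges $e$.

Let $e'$ be an out-of-phase edge outside the tree, and let $e$ be an in-phase edge on the tree path joining its ends. Minimality gives $|e|\le|e'|$. Equality is impossible, because exchanging $e$ for $e'$ would produce a minimum spanning tree with fewer in-phase edges. On our space the form (\ref{D}) is thus at least
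\[
\sum_e\big(0.79-O(\epsilon)\big)\,\epsilon^{|e|}\xi_e^2 ,
\]
and $N_u\ge N_{\min}$ for small $\epsilon$.

Interchanging the two kinds of edges gives a space of dimension $M-1-N_{\max}$ on which $D$ is negative definite. Since $D$ also has a null vector, $N_u\le N_{\max}$. \qed

\end{document}
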